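\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title[Dynamical Upper Bounds by Reflection]{Dynamical Upper Bounds for
Sturmian Potentials by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
2020 AMS Subject Classification: 81Q10, 47B36, 52C23\\
Key words: Sturmian Hamiltonians, wavepacket spreading, palindromes

\begin{abstract}
We give a short, self-contained proof of Damanik's dynamical upper bound for
Schr\"odinger operators with Sturmian potentials. The proof rests on a
reflection inequality for pairs of solutions and uses neither the trace map
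nor the spectra of periodic approximants. It applies at every coupling,
lowers the exponent by a factor of more than three, and gives exponential
decay of the tails of the time-averaged wavepacket, uniformly in the phase.
\end{abstract}

\section{Introduction}

The subject of this paper is the spreading of wavepackets under the Sturmian
Hamiltonians
\begin{equation}\label{oper}
H_{\lambda,\alpha,\theta}u(n)=u(n+1)+u(n-1)+\lambda v_{\alpha,\theta}(n)u(n)
\end{equation}
on $\ell^2(\Z)$. The parameters are a coupling $\lambda>0$, an irrational
rotation number $\alpha\in(0,1)$, and a phase $\theta\in[0,1)$, and
\begin{equation}\label{pot}
v_{\alpha,\theta}(n)=\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1)
=\lfloor (n+1)\alpha+\theta\rfloor-\lfloor n\alpha+\theta\rfloor .
\end{equation}

Killip, Kiselev, and Last \cite{kkl} found a general way to confine a fixed
fraction of a wavepacket and applied it to the golden mean at zero phase.
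Damanik \cite{d} extended the application to almost every $\alpha$ and every
$\theta$. He combined their criterion with the band estimates of Liu and Wen
\cite{lw} and with a study of partitions of Sturmian words. Bounds on the
whole wavepacket came later. They are due to Damanik and Tcheremchantsev
\cite{dt1} for the golden mean, and to Marin \cite{m} and Damanik,
Gorodetski, Liu, and Qu \cite{dglq} for other rotation numbers (the last
paper also addresses gaps in \cite{m}). These works use the complex trace
map, the hierarchy of bands, and Koebe's distortion theorem. An approach
through eigenvalue spacings is developed in \cite{bls}.

Our purpose is to prove the theorem of \cite{d} directly. The only outside
facts we need are the basic inequalities for continued fractions, the formula
for the Green function of a Jacobi matrix, and Plancherel's theorem.

The statement uses the notation of \cite{d}. For $\psi:\Z\to\C$ and $L>0$, put
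$$
\|\psi\|_L^2=\sum_{|n|\le\lfloor L\rfloor}|\psi(n)|^2
+(L-\lfloor L\rfloor)\sum_{|n|=\lfloor L\rfloor+1}|\psi(n)|^2 .
$$
Time averages are taken in the form
$$
\langle A(t)\rangle_T=\frac2T\int_0^\infty e^{-2t/T}A(t)\,dt .
$$
If $\alpha$ has partial quotients $a_1,a_2,\ldots$, its convergents $p_k/q_k$
are in lowest terms and satisfy $q_0=1$, $q_1=a_1$, and
$q_k=a_kq_{k-1}+q_{k-2}$. Let $\mathcal E$ be the set of irrational
$\alpha\in(0,1)$ that admit a constant $B$ with
\begin{equation}\label{edef}
q_k+1\le B^k\quad\text{for all }k\in\N .
\end{equation}
Almost every $\alpha$ belongs to $\mathcal E$ \cite{khin}. Finally, set
$$
\Lambda=\sqrt{\lambda^2+4}.
$$

\begin{theorem}\label{main}
Let $\lambda>0$ and $\theta\in[0,1)$, let $\alpha\in\mathcal E$ satisfy
\eqref{edef}, and put $\gamma=2\log B/\log\Lambda$. Then, for all $T\ge1$ and
$m\in\N$,
\begin{equation}\label{mainbound}
\left\langle\|e^{-itH_{\lambda,\alpha,\theta}}\delta_1\|^2_{3mB^3T^{\gamma}}
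\right\rangle_T\ge1-2^{-m}.
\end{equation}
\end{theorem}

Taking $m=1$ yields \cite[Theorem~1]{d}, with explicit constants.

\begin{coro}[Damanik]\label{damanik}
Let $C_1=3$ and $C_2=1/2$. For every $\lambda>20$, every
$\alpha\in\mathcal E$, every $\theta\in[0,1)$, and every $T\ge\lambda$,
\begin{equation}\label{dynbound}
\left\langle\|e^{-itH_{\lambda,\alpha,\theta}}\delta_1\|^2_{C_1T^{p(\lambda,\alpha)}}
\right\rangle_T\ge C_2,
\qquad
p(\lambda,\alpha)=\frac{6\log B}{\log\left(\frac{\lambda-8}{3}\right)} .
\end{equation}
\end{coro}

\noindent\textit{Remarks.} (a) Theorem~\ref{main} holds at all couplings, and
it improves on the ballistic bound as soon as $\Lambda>B^2$. In the range of
the corollary, $\gamma<p(\lambda,\alpha)/3$.\\[1mm]
(b) In \cite{d} the time threshold is written $T_0(\alpha,\theta)$. This has
to be understood at fixed $\lambda$: if $C_1,C_2$ are absolute, no threshold
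works for all $\lambda>20$ at once, as we show at the end of
Section~\ref{dyn}. If $C_1$ is allowed to equal $3B^3$, then
Theorem~\ref{main} gives \eqref{dynbound} for all $T\ge1$.\\[1mm]
(c) Summing over $m$ shows that the time-averaged moment of order $s>0$ of the
position operator is $O(T^{s\gamma})$. The proof of Theorem~\ref{main} uses
only $q_k\le B^k$, so for the golden mean one may take $B=(1+\sqrt5)/2$. Then
$\gamma$ has the same large coupling asymptotics as the true upper transport
exponent \cite{dt1,dt2}. For typical $\alpha$, the asymptotic constant
obtained in \cite{dglq} is better than ours.\\[1mm]
(d) Several ideas come from earlier work. At real energies, the quantity $D$
of Section~\ref{refl} is the one that defines the length scale of \cite{kkl},
which in turn refines that of Jitomirskaya and Last \cite{jl}. The Parseval
formula \eqref{parseval} is used in \cite{kkl}, and \cite{dt1,jsb} combine it
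with growth of solutions at complex energies. Solutions were compared with
their reflections in \cite{js,hks} in order to exclude eigenvalues. The
symmetry in Lemma~\ref{sym} is classical; see \cite{s} for the golden mean.
The new steps, to our knowledge, are Proposition~\ref{reflection} and the
criterion in Proposition~\ref{criterion}.

\medskip

Section~\ref{refl} attaches a number $D(I)$ to each interval $I$ and shows
that a reflection with a defect at its center multiplies this number by at
least $\Lambda$. Section~\ref{sturm} locates such reflections in Sturmian
sequences on all scales. Section~\ref{dyn} shows that an interval with
$D(I)\ge T$ acts as a barrier on the time scale $T$, and then proves
Theorem~\ref{main} and Corollary~\ref{damanik}.

\section{Pairs of Solutions and a Reflection Inequality}\label{refl}

This section concerns an arbitrary potential $V:\Z\to\R$ and an arbitrary
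energy $z\in\C$. A \textit{solution} is a sequence $f:\Z\to\C$ with
\begin{equation}\label{eve}
f(n+1)+f(n-1)+V(n)f(n)=zf(n)
\end{equation}
for all $n$. The Wronskian $W(f,g)=f(n)g(n+1)-f(n+1)g(n)$ of two solutions
does not depend on $n$, and it is nonzero exactly when they are linearly
independent.

An \textit{interval} will mean a finite set of at least two consecutive
integers, and $[a,b)$ stands for $\{a,\ldots,b-1\}$. For $S\subset\Z$, we
write $\|\cdot\|_S$ and $\langle\cdot,\cdot\rangle_S$ for the norm and inner
product of $\ell^2(S)$. Given an interval $I$, define
\begin{equation}\label{ddef}
D(I)=D(I;V,z)=\inf\frac{\|f\|_I\,\|g\|_I}{|W(f,g)|},
\end{equation}
where the infimum runs over all linearly independent pairs of solutions.

\begin{lemma}\label{basic}
{\rm (a)} If $I\subset J$, then $1\le D(I)\le D(J)$.\\
{\rm (b)} $D(I)$ is determined by $z$ and by the word formed by the values of
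$V$ at the interior points of $I$.\\
{\rm (c)} Every linearly independent pair with $\langle f,g\rangle_I=0$
attains the infimum in \eqref{ddef}.
\end{lemma}

\begin{proof}
(a) Evaluate $W$ at two adjacent sites of $I$ and apply the Cauchy--Schwarz
inequality to get $D(I)\ge1$. Monotonicity is clear.

(b) The restrictions of solutions to $I$ are precisely the functions on $I$
that satisfy \eqref{eve} at the interior points, and $W$ can be computed from
these restrictions.

(c) Any other pair has the form $f_1=af+bg$, $g_1=cf+dg$, and
$W(f_1,g_1)=(ad-bc)W(f,g)$. By orthogonality and Cauchy--Schwarz,
\begin{align*}
\|f_1\|_I^2\|g_1\|_I^2
&=\left(|a|^2\|f\|_I^2+|b|^2\|g\|_I^2\right)
  \left(|d|^2\|g\|_I^2+|c|^2\|f\|_I^2\right)\\
&\ge|ad-bc|^2\,\|f\|_I^2\|g\|_I^2 .\qedhere
\end{align*}
\end{proof}

A potential with a reflection symmetry has an even and an odd solution, and
these are orthogonal. The next proof shows that a twisted form of this
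decomposition survives if the symmetry fails at the two central sites.

\begin{prop}\label{reflection}
Let $c\in\Z$ and $q\ge2$. Suppose that
$$
V(c-1-n)=V(c+n)\ \text{ for }1\le n\le q-2,
\qquad |V(c)-V(c-1)|=\lambda .
$$
Then, for every $z\in\C$,
$$
D\big([c-q,c+q)\big)\ge\Lambda\,D\big([c,c+q)\big).
$$
\end{prop}

\begin{proof}
We may take $c=0$. Put $I=[0,q)$, $J=[-q,q)$, and $d=V(0)-V(-1)$. The equation
$\mu^2+d\mu-1=0$ has two distinct real roots $\mu_\pm$, and
\begin{equation}\label{roots}
1+\mu_+\mu_-=0,\qquad(1+\mu_+^2)(1+\mu_-^2)=d^2+4=\Lambda^2 .
\end{equation}
Let $f_\pm$ be the solutions with $f_\pm(0)=1$ and $f_\pm(-1)=\mu_\pm$. They
are linearly independent. We claim that
\begin{equation}\label{twist}
f_\pm(-1-n)=\mu_\pm f_\pm(n)\quad\text{for }n\in I .
\end{equation}
For $n=0$, this holds by definition. For $n=1$, equation \eqref{eve} at the
sites $-1$ and $0$ gives
\begin{align*}
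f_\pm(-2)-\mu_\pm f_\pm(1)
&=(z-V(-1))\mu_\pm-1-\mu_\pm(z-V(0)-\mu_\pm)\\
&=\mu_\pm^2+d\mu_\pm-1=0 .
\end{align*}
By the symmetry of $V$, both sides of \eqref{twist} satisfy \eqref{eve} for
$1\le n\le q-2$. The claim follows.

Splitting $J$ into its two halves and using \eqref{twist}, we find
$$
\langle f_+,f_-\rangle_J=(1+\mu_+\mu_-)\langle f_+,f_-\rangle_I=0,
\qquad
\|f_\pm\|_J^2=(1+\mu_\pm^2)\|f_\pm\|_I^2 .
$$
Lemma~\ref{basic}(c) and \eqref{roots} now yield
\[
D(J)=\frac{\|f_+\|_J\|f_-\|_J}{|W(f_+,f_-)|}
=\Lambda\,\frac{\|f_+\|_I\|f_-\|_I}{|W(f_+,f_-)|}\ge\Lambda\,D(I).\qedhere
\]
\end{proof}

\section{Centers of Reflection in Sturmian Sequences}\label{sturm}

We now apply Proposition~\ref{reflection} to $V=\lambda v_{\alpha,\theta}$.
Recall from \cite{khin} that for $k\ge1$,
\begin{equation}\label{cf1}
\frac1{q_k+q_{k+1}}<|q_k\alpha-p_k|<\frac1{q_{k+1}},
\end{equation}
and that $\dist(n\alpha,\Z)\ge|q_k\alpha-p_k|$ whenever $0<|n|<q_{k+1}$.
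Since $q_{k-1}+q_k\le q_{k+1}$, these two facts at the index $k-1$ imply that
for $k\ge2$,
\begin{equation}\label{cf2}
\dist(n\alpha,\Z)>\frac1{q_{k+1}}\quad\text{whenever }0<|n|<q_k .
\end{equation}

\begin{lemma}\label{sym}
Let $k\ge2$, and let $c\in\Z$ satisfy
\begin{equation}\label{center}
\dist(c\alpha+\theta,\Z)<\frac1{q_{k+1}} .
\end{equation}
Then $v_{\alpha,\theta}(c-1)+v_{\alpha,\theta}(c)=1$, and
$$
v_{\alpha,\theta}(c-1-n)=v_{\alpha,\theta}(c+n)=v_{\alpha,0}(n)
\quad\text{for }1\le n\le q_k-2 .
$$
\end{lemma}

\begin{proof}
Choose $\eta\equiv c\alpha+\theta \pmod 1$ with $|\eta|<1/q_{k+1}$, and put
$F(n)=\lfloor n\alpha+\eta\rfloor$. By \eqref{pot}, we have
$v_{\alpha,\theta}(c+n)=F(n+1)-F(n)$ for all $n\in\Z$. By \eqref{cf2},
$$
F(n)=\lfloor n\alpha\rfloor,\qquad
F(-n)=\lfloor-n\alpha\rfloor=-1-\lfloor n\alpha\rfloor
\qquad\text{for }1\le n\le q_k-1 .
$$
Hence $F(n+1)-F(n)$ and $F(-n)-F(-n-1)$ both equal $v_{\alpha,0}(n)$ for
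$1\le n\le q_k-2$. Also,
$v_{\alpha,\theta}(c-1)+v_{\alpha,\theta}(c)=F(1)-F(-1)=1$.
\end{proof}

This lemma is used twice in the next proof: first to pass from one scale to
the next at phase zero, and then to reach an arbitrary phase.

\begin{prop}\label{growth}
Let $\lambda>0$, $\theta\in[0,1)$, and $z\in\C$, and let $\alpha\in(0,1)$ be
irrational. For every $j\in\N$ and every interval $I$ with $3q_{2j+1}$ sites,
$$
D(I;\lambda v_{\alpha,\theta},z)\ge\Lambda^j .
$$
\end{prop}

\begin{proof}
For $k\ge2$, put $D_k=D([0,q_k);\lambda v_{\alpha,0},z)$. If $c$ satisfies
\eqref{center}, then Lemma~\ref{sym}, Proposition~\ref{reflection}, and
Lemma~\ref{basic}(b) give
\begin{equation}\label{step}
D\big([c-q_k,c+q_k);\lambda v_{\alpha,\theta},z\big)\ge\Lambda D_k .
\end{equation}

At phase zero, $c=q_k$ satisfies \eqref{center} by \eqref{cf1}. Since
$[0,2q_k)\subset[0,q_{k+2})$, we obtain $D_{k+2}\ge\Lambda D_k$ from
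\eqref{step} and Lemma~\ref{basic}(a). As $D_2\ge1$, it follows that
$D_{2j}\ge\Lambda^{j-1}$.

For general $\theta$, put $k=2j$ and $q=q_{k+1}$, and let $c_0\in\frac12\Z$ be
the midpoint of $I$. As $c$ runs through the $q$ sites of the middle third of
$I$, the numbers
$$
c_0\alpha+\theta+(c-c_0)\frac{p_{k+1}}{q}
$$
run through $q$ equally spaced points of $\R/\Z$, because $p_{k+1}$ and $q$
are coprime. So one of them lies within $1/(2q)$ of an integer. By
\eqref{cf1}, it differs from $c\alpha+\theta$ by
$$
|c-c_0|\left|\alpha-\frac{p_{k+1}}q\right|<\frac q2\cdot\frac1{q^2}=\frac1{2q}.
$$
This $c$ therefore satisfies \eqref{center}. Since $[c-q_k,c+q_k)\subset I$,
the bound \eqref{step} gives $D(I)\ge\Lambda D_{2j}\ge\Lambda^j$.
\end{proof}

\section{Application to the Dynamics}\label{dyn}

It remains to convert Proposition~\ref{growth} into a statement about the time
evolution. Let $Hu(n)=u(n+1)+u(n-1)+V(n)u(n)$ with $V$ real and bounded, and
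put
$$
a(n,T)=\left\langle|(e^{-itH}\delta_1)(n)|^2\right\rangle_T,\qquad
P(N,T)=\sum_{|n|>N}a(n,T).
$$
By unitarity, $\sum_na(n,T)=1$.

For $\operatorname{Im}z>0$, equation \eqref{eve} has linearly independent
solutions $u_\pm$ that are square-summable at $\pm\infty$, and the matrix
elements of $(H-z)^{-1}$ are
\begin{equation}\label{green}
G_z(n,n')=G_z(n',n)=\frac{u_-(n')\,u_+(n)}{W(u_-,u_+)}\quad\text{for }n'\le n;
\end{equation}
see \cite[Chapters~1 and~2]{t}. Plancherel's theorem, applied to
$(H-z)^{-1}=i\int_0^\infty e^{itz}e^{-itH}\,dt$, gives
\begin{equation}\label{parseval}
a(n,T)=\frac1{\pi T}\int_\R|G_{E+i/T}(n,1)|^2\,dE .
\end{equation}

\begin{prop}\label{criterion}
Let $T>0$ and let $N\ge2$ be an integer. Suppose that $D(I;V,E+i/T)\ge T$ for
every $E\in\R$ and every interval $I$ with $N$ sites. Then
$$
P(mN,T)\le2^{-m}\quad\text{for all }m\in\N .
$$
\end{prop}

\begin{proof}
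Let $I=\{(m-1)N+1,\ldots,mN\}$ and $S=\{n\in\Z:n>mN\}$. Fix $z=E+i/T$ and
write $W=W(u_-,u_+)$. By \eqref{green}, the vector
$(H-z)^{-1}(\chi_I\overline{u_-})$ coincides with $W^{-1}\|u_-\|_I^2\,u_+$ on
$S$. Since $\|(H-z)^{-1}\|\le T$, it follows that
$$
\|u_-\|_I^2\,\|u_+\|_S\le T\,|W|\,\|u_-\|_I .
$$
On the other hand, the hypothesis and \eqref{ddef} give
$T|W|\le\|u_-\|_I\|u_+\|_I$. In particular $\|u_-\|_I>0$, and we conclude that
$$
\|u_+\|_S\le\|u_+\|_I .
$$
For $n\ge1$, the sequence $G_z(n,1)$ is a constant multiple of $u_+(n)$, so it
satisfies the same inequality. Squaring, integrating over $E$, and using
\eqref{parseval}, we get
$$
\sum_{n\in S}a(n,T)\le\sum_{n\in I}a(n,T).
$$
The same argument with $u_+$ and $u_-$ exchanged proves this for the sets
$-S$ and $-I$. Adding the two inequalities gives
$$
P(mN,T)\le P((m-1)N,T)-P(mN,T).
$$
Since $P(0,T)\le1$, the assertion follows by induction on $m$.
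\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $T\ge1$, let $j=1+\lfloor\log T/\log\Lambda\rfloor$ and $N=3q_{2j+1}$.
Then $\Lambda^j\ge T$, so Propositions~\ref{growth} and~\ref{criterion} yield
$P(mN,T)\le2^{-m}$. By \eqref{edef},
$$
N\le3B^{2j+1}\le3B^3B^{2\log T/\log\Lambda}=3B^3T^\gamma .
$$
Hence the left-hand side of \eqref{mainbound} is at least
$1-P(mN,T)\ge1-2^{-m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{damanik}]
For $\lambda>20$, we have $1<(\lambda-8)/3<\Lambda$, so that
$p(\lambda,\alpha)>3\gamma$. We also have
$\Lambda^3\le8\lambda^3\le\lambda^4$. Thus, for $T\ge\lambda$,
$$
T^{2\gamma}\ge B^{4\log\lambda/\log\Lambda}\ge B^3,
\quad\text{and so}\quad
3B^3T^\gamma\le3T^{3\gamma}\le3T^{p(\lambda,\alpha)} .
$$
Now apply Theorem~\ref{main} with $m=1$.
\end{proof}

We close by justifying Remark~(b); this is not needed for the results above.
Fix $C_1,C_2>0$, take $\theta=0$, and choose $\alpha\in\mathcal E$ with $a_1$
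large. The sequence $v_{\alpha,0}$ vanishes on $[0,a_1)$ and equals $1$ at the
sites $-1$ and $a_1$. Let $H_0$ be the restriction of the free operator to
$[0,a_1)$, and let $\psi_t=e^{-itH_0}\delta_1$. The vector
$$
\psi_t-\lambda^{-1}\big(\psi_t(0)\delta_{-1}+\psi_t(a_1-1)\delta_{a_1}\big)
$$
solves the Schr\"odinger equation for $H_{\lambda,\alpha,0}$ up to an error
$O(1/\lambda)$, uniformly in $t$. Therefore
$\|e^{-itH_{\lambda,\alpha,0}}\delta_1-\psi_t\|=O((1+t)/\lambda)$.

The eigenvalues of $H_0$ are simple, and its normalized eigenvectors $\phi$
satisfy $|\phi(n)|^2\le2/(a_1+1)$. Consequently, for each $n$,
$$
\lim_{T\to\infty}\,\lim_{\lambda\to\infty}a(n,T)\le\frac2{a_1+1}.
$$
For fixed $T$, the radius $C_1T^{p(\lambda,\alpha)}$ tends to $C_1$ as
$\lambda\to\infty$, so eventually at most $2C_1+5$ sites contribute to
\eqref{dynbound}. If $2(2C_1+5)/(a_1+1)<C_2$, then for each large $T$ the
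inequality \eqref{dynbound} fails for all sufficiently large $\lambda$. With
absolute constants $C_1$ and $C_2$, the time threshold must therefore depend
on $\lambda$.

\end{document}
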